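\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\id}{\operatorname{id}}

\title[On the $K$-theory of integral dynamics]{On the $K$-theory of integral dynamics via \protect\\ the Toeplitz algebra and the interval}
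\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barlak, Omland and Stammeier on the $K$-theory of the $C^*$-algebras $\QQ_S$ attached to sets $S$ of pairwise coprime integers. The algebra $\QQ_S$ is built from $C(\T)$ by adjoining isometries. Replacing $C(\T)$ by the Toeplitz algebra, or by $C([0,1])$, produces two algebras with the same $K$-theory as the torsion subalgebra $\CA_S$. The first exhibits the free part of $K_*(\QQ_S)$, and the second splits off the torsion part. The argument rests on Pimsner's exact sequence and uses no duality theorem, spectral sequence or classification result.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a non-empty set of pairwise coprime integers greater than $1$. The maps $n\mapsto n+1$ and $n\mapsto pn$, $p\in S$, induce a unitary and a family of isometries on $\ell^2(\Z)$. Barlak, Omland and Stammeier \cite{BOS} studied the universal $C^*$-algebra $\QQ_S$ modelled on these operators. Its generators are a unitary $u$ and doubly commuting isometries $s_p$ such that $s_pu=u^ps_p$ and the range projections of $s_p,us_p,\dots,u^{p-1}s_p$ add up to $1$. The isometries in these lists generate the \emph{torsion subalgebra} $\CA_S$.

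The $K$-groups of $\QQ_S$ were found by Hirshberg \cite{Hir} when $S$ has one element, and by Cuntz \cite{Cun} when $S$ consists of all primes. The main theorem of \cite{BOS} covers every $S$. It states that
\[
K_i(\QQ_S)\cong\Z^{2^{|S|-1}}\oplus K_i(\CA_S),\qquad i=0,1,
\]
where $K_i(\CA_S)$ is a torsion group, and it determines this group and the class of the unit if $|S|\leq2$ or if $g_S=\gcd\{p-1:p\in S\}$ equals $1$. The proof in \cite{BOS} follows Cuntz and Li \cite{CL} in passing to an action on the real line, by way of a duality theorem from \cite{KOQ}. It goes on to use dilations, cocycle perturbations, sequentially split homomorphisms and Kasparov's spectral sequence. Since the statement is only about generators and relations, one may ask:
\begin{enumerate}[(i)]
\item Can both summands be read off from the representation on $\ell^2(\Z)$?
\item Can the torsion part be handled without any structure theory for $\CA_S$?
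\end{enumerate}
We answer both questions affirmatively by giving a new proof of the full theorem, see Theorem~\ref{thm:main}.

The idea is as follows. Adjoining the isometries $u^ms_p$ to $\C$ gives $\CA_S$, and adjoining them to $C^*(u)\cong C(\T)$ gives $\QQ_S$. Now $C(\T)$ lies between two algebras with the $K$-theory of $\C$, namely
\[
\CT\longrightarrow C(\T)\longrightarrow C([0,1]),
\]
where $\CT$ is the Toeplitz algebra and the second map cuts the circle open. The isometries can be adjoined to these two algebras as well, which leads to $*$-homomorphisms
\[
\CA_S\xrightarrow{\ \iota\ }\CE_S\xrightarrow{\ \rho\ }\QQ_S\xrightarrow{\ \pi\ }\CI_S .
\]
One comparison principle, Proposition~\ref{prop:comparison}, shows that both $\iota$ and $\pi\circ\rho\circ\iota$ are isomorphisms in $K$-theory. So $\rho$ is split injective in $K$-theory. As $\rho$ is a surjection with kernel $C(\T^S)\otimes\CK$, the decomposition follows, see Theorem~\ref{thm:splitting}.

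Several ingredients have been used before. The role of $C(\T)$ as a coefficient algebra appears in \cite{HLS}. Iterated Cuntz--Pimsner algebras are studied in \cites{Dea,Fle}, and the induction behind Proposition~\ref{prop:comparison} is the one used for homotopies of product systems by Fletcher, Gillaspy and Sims \cite{FGS}, who trace it back to Elliott. A version for crossed products occurs in \cite{BOS}*{Proposition~4.1}. The algebra $\CE_S$ is modelled on the multiplicative boundary quotient of \cites{BaHLR,LN}, whose relevance for $K_*(\CA_S)$ was anticipated in \cites{BOS,Sta}. For $|S|=1$, the algebra $\CI_S$ is one of the algebras of iterated function systems from \cite{PWY}, and the pattern $\CA_S\to\QQ_S\to\CI_S$ resembles Putnam's embeddings for Cantor minimal systems \cite{Put}. What appears to be new is the use of the interval to split the six-term sequence of the Toeplitz extension.

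Bruce, Kubota and Takeishi \cite{BKT} have since proved the conjecture from \cite{BOS} that $\CA_S\cong\bigotimes_{p\in S}\CO_p$. We neither use nor reprove this result. For the passage from $K_*(\CA_S)$ to $K_*(\QQ_S)$ they refer to the theorem considered here. Their paper also computes the $K$-theory of ring $C^*$-algebras without duality, by means of groupoid homology and spectral sequences.

Section~\ref{sec:prelim} fixes notation and recalls Pimsner's sequence. The comparison principle is proved in Section~\ref{sec:comparison} and applied twice in Section~\ref{sec:splitting}. Section~\ref{sec:torsion} treats $K_*(\CA_S)$ and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basics}
We keep $S$ as above, finite or infinite, and write $g_F=\gcd\{p-1:p\in F\}$ for $\emptyset\neq F\subset S$. If $S$ is infinite, then $\Z^{2^{|S|-1}}$ stands for the free abelian group of countably infinite rank. Unital subalgebras contain the unit of the ambient algebra. A $*$-homomorphism is a \emph{$K$-isomorphism} if it induces isomorphisms on $K_0$ and $K_1$. A \emph{Cuntz family} is a finite family of isometries whose range projections have sum $1$. These ranges are then mutually orthogonal.

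\begin{defn}[\cite{BOS}*{Definitions~2.1 and~5.3}]\label{def:Q}
Let $\QQ_S$ be the universal $C^*$-algebra generated by a unitary $u$ and isometries $s_p$, $p\in S$, such that for all $p\neq q$ in $S$:
\begin{enumerate}[(i)]
\item $s_p^*s_q=s_qs_p^*$;
\item $s_pu=u^ps_p$;
\item the elements $t_{m,p}:=u^ms_p$, $0\leq m<p$, form a Cuntz family.
\end{enumerate}
Let $\CA_S$ be the $C^*$-subalgebra generated by all $t_{m,p}$, and let $j\colon\CA_S\to\QQ_S$ be the inclusion.
\end{defn}

By (i), the isometries $x=s_ps_q$ and $y=s_qs_p$ satisfy $x^*y=1$. Hence $(x-y)^*(x-y)=0$, that is, $s_p$ and $s_q$ commute. Given $0\leq k<q$ and $0\leq n<p$, write $k+qn=n'+pk'$ with $0\leq n'<p$ and $0\leq k'<q$. Then (ii) gives
\begin{equation}\label{eq:swap}
t_{k,q}\,t_{n,p}=u^{k+qn}s_ps_q=t_{n',p}\,t_{k',q}.
\end{equation}
By universality, the compact group $G:=\T^S$ acts on $\QQ_S$, with $z=(z_p)_{p\in S}$ fixing $u$ and sending $s_p$ to $z_ps_p$. This action leaves $\CA_S$ invariant.

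\subsection{Pimsner's exact sequence}
Let $B$ be a unital $C^*$-algebra and $\varphi\colon B\to M_p(B)$ an injective unital $*$-homomorphism. It induces an endomorphism $\varphi_*$ of $K_i(B)=K_i(M_p(B))$ and makes $B^p$ a $C^*$-correspondence over $B$. The Toeplitz algebra $\CT_\varphi$ of this correspondence is universal for a unital copy of $B$ and isometries $T_0,\dots,T_{p-1}$ with orthogonal ranges such that $bT_n=\sum_mT_m\varphi(b)_{m,n}$ for $b\in B$. The Cuntz--Pimsner algebra $\CO_\varphi$ is the quotient by the ideal $I_\varphi$ generated by $e:=1-\sum_mT_mT_m^*$. We need two standard results, see \cite{Pim}*{Section~4} and \cite{Kat}*{Theorem~6.4 and Section~8}.
\begin{enumerate}[(P1)]
\item A surjective $*$-homomorphism $\CO_\varphi\to D$ is an isomorphism if it is injective on $B$ and $D$ carries a circle action in which $z\in\T$ fixes the image of $B$ and multiplies the image of each $T_m$ by $z$.
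\item The inclusion $B\to\CT_\varphi$ and the map $B\to I_\varphi$, $b\mapsto be$, are $K$-isomorphisms. Under these identifications, $I_\varphi\to\CT_\varphi$ induces $\id-\varphi_*$.
\end{enumerate}

A Cuntz family $t=(t_m)_{0\leq m<p}$ in a $C^*$-algebra $D$ defines an injective unital $*$-homomorphism
\[
\varphi_t\colon D\to M_p(D),\qquad x\mapsto(t_m^*xt_n)_{m,n}.
\]
We call a unital $C^*$-subalgebra $B\subset D$ \emph{$t$-invariant} if $\varphi_t(B)\subset M_p(B)$. It is enough to check this on generators of $B$.

\begin{lem}\label{lem:pimsner}
Let $D$ be generated by a Cuntz family $t$ and a $t$-invariant subalgebra $B$. Suppose that $D$ carries a circle action in which $z\in\T$ fixes $B$ pointwise and sends $t_m$ to $zt_m$. Put $\varphi=\varphi_t|_B$. Then for $i=0,1$ there is an exact sequence
\[
K_i(B)\xrightarrow{\id-\varphi_*}K_i(B)\longrightarrow K_i(D)\longrightarrow K_{1-i}(B)\xrightarrow{\id-\varphi_*}K_{1-i}(B),
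\]
whose second map is induced by the inclusion. If $(D',B',t')$ is another such triple, the sequence is natural for unital $*$-homomorphisms $\psi\colon D\to D'$ with $\psi(B)\subset B'$ and $\psi(t_m)=t'_m$ for all $m$.
\end{lem}
\begin{proof}
Since $bt_n=\sum_mt_m\varphi(b)_{m,n}$, there is a surjection $\CO_\varphi\to D$ that is the identity on $B$ and sends $T_m$ to $t_m$. It is an isomorphism by (P1). By (P2), the six-term sequence of $0\to I_\varphi\to\CT_\varphi\to D\to0$ takes the stated form. A map $\psi$ as in the statement intertwines $\varphi$ and $\varphi'$, so it lifts to a $*$-homomorphism $\CT_\varphi\to\CT_{\varphi'}$ with $b\mapsto\psi(b)$ and $T_m\mapsto T_m'$. This gives a morphism of extensions that is compatible with both maps in (P2), and naturality follows.
\end{proof}

\section{Comparison of coefficient algebras}\label{sec:comparison}
In this section we show that the $K$-theory of $\CA_S$ does not change when the scalars are enlarged to an algebra with the $K$-theory of $\C$. The proof adjoins the Cuntz families one at a time.

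\begin{defn}\label{def:coefficient}
Let $D$ be a unital $C^*$-algebra with a continuous $G$-action, and let $\psi\colon\CA_S\to D$ be a unital equivariant $*$-homomorphism. A unital $C^*$-subalgebra $C\subset D$ is a \emph{coefficient algebra} for $\psi$ if
\begin{enumerate}[(C1)]
\item $G$ fixes $C$ pointwise;
\item $C$ is invariant for the Cuntz family $(\psi(t_{m,p}))_m$ for every $p\in S$;
\item $C$ and $\psi(\CA_S)$ generate $D$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:comparison}
If $\psi$ has a coefficient algebra $C$ for which the unital map $\C\to C$ is a $K$-isomorphism, then $\psi$ is a $K$-isomorphism.
\end{prop}
\begin{proof}
For finite $F\subset S$, put
\[
A_F:=C^*(1,\,t_{k,q}:q\in F,\ 0\leq k<q)\subset\CA_S,\qquad D_F:=C^*(C,\psi(A_F))\subset D.
\]
Let $p\in S\setminus F$. For $q\in F$, \eqref{eq:swap} yields
\[
t_{m,p}^*\,t_{k,q}\,t_{n,p}=\delta_{m,n'}\,t_{k',q}\in A_F .
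\]
So $A_F$ is invariant for $(t_{m,p})_m$, and by (C2), $D_F$ is invariant for $(\psi(t_{m,p}))_m$. The $p$th circle in $G$ fixes $A_F$ and $D_F$ pointwise and scales these two Cuntz families. Therefore Lemma~\ref{lem:pimsner} applies to both $A_F\subset A_{F\cup\{p\}}$ and $D_F\subset D_{F\cup\{p\}}$, and $\psi$ maps the first exact sequence to the second.

The map $A_\emptyset=\C\to C=D_\emptyset$ is a $K$-isomorphism by assumption. By induction and the Five Lemma, so is $\psi\colon A_F\to D_F$ for every finite $F$. The $A_F$ have dense union in $\CA_S$, and the $D_F$ have dense union in $D$ by (C3). Continuity of $K$-theory finishes the proof.
\end{proof}

\section{\texorpdfstring{Splitting the $K$-theory of $\QQ_S$}{Splitting the K-theory}}\label{sec:splitting}
We now construct $\CI_S$ and $\CE_S$ from the standard representation of $\QQ_S$ and apply Proposition~\ref{prop:comparison} to each of them.

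Identify $\ell^2(\Z)$ with $\CH:=L^2([0,1])$ through the basis $\xi_n(x)=e^{2\pi inx}$, and let $C([0,1])$ act on $\CH$ by multiplication. Put $U\xi_n=\xi_{n+1}$ and $S_p\xi_n=\xi_{pn}$. Thus $U$ is multiplication by $\xi_1$, and $(S_p\xi)(x)=\xi(px\bmod1)$. These operators satisfy the relations of Definition~\ref{def:Q}; for (i), note that $p$ divides $qn$ if and only if it divides $n$.

Let $\CL$ be the $C^*$-algebra of norm-continuous functions $G\to B(\CH)$, with $G$ acting by translation. We regard operators on $\CH$ as constant functions and write $z_p$ for the $p$th coordinate function on $G$. Then
\[
\pi\colon\QQ_S\to\CL,\qquad\pi(u)=U,\quad\pi(s_p)=z_pS_p,
\]
defines a unital equivariant $*$-homomorphism.

\subsection{The interval}
Let $\CI_S\subset\CL$ be the $C^*$-algebra generated by $C([0,1])$ and $\pi(\CA_S)$. It is $G$-invariant, and it contains $\pi(\QQ_S)$ because $U\in C([0,1])$.

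\begin{lem}\label{lem:interval}
The map $\pi\circ j\colon\CA_S\to\CI_S$ is a $K$-isomorphism.
\end{lem}
\begin{proof}
For $f\in C([0,1])$, a change of variables on each interval $[\frac kp,\frac{k+1}p]$ shows that $S_p^*fS_p$ is multiplication by the continuous function
\[
x\longmapsto\frac1p\sum_{k=0}^{p-1}f\Bigl(\frac{x+k}p\Bigr),\qquad x\in[0,1].
\]
Hence $\pi(t_{m,p})^*f\,\pi(t_{n,p})=S_p^*(\xi_{n-m}f)S_p$ belongs to $C([0,1])$. This is (C2) for $C=C([0,1])$, while (C1) and (C3) hold by construction. As $[0,1]$ is contractible, Proposition~\ref{prop:comparison} applies.
\end{proof}

\subsection{The Toeplitz extension}
Let $P$ be the projection onto the closed span of $\{\xi_n:n\geq0\}$. For $0\leq m<p$ we have $U^mS_p\xi_n=\xi_{m+pn}$, and $m+pn\geq0$ if and only if $n\geq0$. So $P$ commutes with $\pi(\CA_S)$. Moreover, $PU-UP$ has rank one. It follows that $P$ commutes with $\pi(\QQ_S)$ modulo $C(G,\CK(\CH))$, and that $a\mapsto P\pi(a)P$ is multiplicative modulo the ideal $J:=C(G,\CK(P\CH))$ of $P\CL P$. Thus
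\[
\CE_S:=\{(x,a)\in P\CL P\oplus\QQ_S:x-P\pi(a)P\in J\}
\]
is a unital $C^*$-algebra, invariant under the diagonal $G$-action. With $\rho(x,a):=a$, we get an extension
\begin{equation}\label{eq:extension}
0\longrightarrow J\longrightarrow\CE_S\xrightarrow{\ \rho\ }\QQ_S\longrightarrow0.
\end{equation}
The formula $\iota(a):=(\pi(a)P,a)$ defines a unital equivariant $*$-homomorphism $\CA_S\to\CE_S$ with $\rho\circ\iota=j$.

\begin{lem}\label{lem:toeplitz}
The map $\iota\colon\CA_S\to\CE_S$ is a $K$-isomorphism.
\end{lem}
\begin{proof}
Let $e_{k,l}$, $k,l\geq0$, be the matrix units for the basis $(\xi_n)_{n\geq0}$. As $UP=PUP$, the element $v:=(UP,u)$ is an isometry in $\CE_S$. It is fixed by $G$, and $1-vv^*=(e_{0,0},0)\neq0$. By Coburn's theorem \cite{Cob}, $C:=C^*(v)$ is the Toeplitz algebra, for which $\C\to C$ is a $K$-isomorphism. It remains to check (C2) and (C3).

Comparing coordinates gives
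\begin{equation}\label{eq:odometer}
v\,\iota(t_{n,p})=\iota(t_{n+1,p})\quad\text{for }n<p-1,\qquad v\,\iota(t_{p-1,p})=\iota(t_{0,p})\,v.
\end{equation}
So each $\iota(t_{m,p})^*v\,\iota(t_{n,p})$ equals $0$, $1$ or $v$, which proves (C2). The algebra generated by $v$ and $\iota(\CA_S)$ contains
\[
v^k(1-vv^*)v^{*l}=(e_{k,l},0)\qquad\text{and}\qquad(1-vv^*)\,\iota(s_p)=(z_pe_{0,0},0),
\]
where we used $S_p^*\xi_0=\xi_0$. By the Stone--Weierstrass theorem, these elements generate $J$. Since $\rho$ maps this algebra onto $\QQ_S$, it is all of $\CE_S$, which proves (C3).
\end{proof}

\begin{thm}\label{thm:splitting}
For $i=0,1$, there is a split exact sequence
\[
0\longrightarrow K_i(\CA_S)\xrightarrow{K_i(j)}K_i(\QQ_S)\longrightarrow\Z^{2^{|S|-1}}\longrightarrow0.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:interval}, $K_i(j)$ has the left inverse $K_i(\pi\circ j)^{-1}\circ K_i(\pi)$. By Lemma~\ref{lem:toeplitz}, $K_i(\rho)=K_i(j)\circ K_i(\iota)^{-1}$, so $K_i(\rho)$ is injective and has the same image as $K_i(j)$. As this holds for both values of $i$, the boundary maps of \eqref{eq:extension} are surjective. Hence the cokernel of $K_i(j)$ is $K_{1-i}(J)\cong K_{1-i}(C(\T^S))$.

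For finite $S$, the latter group is $\Z^{2^{|S|-1}}$. For infinite $S$, it is the limit of a sequence of finitely generated free abelian groups of growing rank along split injections, and so it is free of countably infinite rank.
\end{proof}

\section{The torsion part}\label{sec:torsion}
We can now state the main result, which is \cite{BOS}*{Theorem~6.1}. All that is left to prove concerns $\CA_S$, and it follows from the exact sequences already used in Section~\ref{sec:comparison}.

\begin{thm}\label{thm:main}
For every non-empty set $S$ of pairwise coprime integers greater than $1$ and $i=0,1$, the group $K_i(\CA_S)$ is a torsion group and
\[
K_i(\QQ_S)\cong\Z^{2^{|S|-1}}\oplus K_i(\CA_S).
\]
In addition, $(K_0(\QQ_S),[1],K_1(\QQ_S))$ is isomorphic to
\begin{enumerate}[(a)]
\item $(\Z^{2^{|S|-1}},\,0,\,\Z^{2^{|S|-1}})$ if $g_S=1$;
\item $(\Z\oplus\Z/g_S\Z,\,(0,1),\,\Z)$ if $|S|=1$;
\item $(\Z^2\oplus\Z/g_S\Z,\,(0,1),\,\Z^2\oplus\Z/g_S\Z)$ if $|S|=2$.
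\end{enumerate}
\end{thm}

Theorem~\ref{thm:splitting} provides the decomposition. Since $j$ is unital, the class of the unit corresponds to $(0,[1])$. The remaining assertions are therefore consequences of the next proposition, in which (a) shows that $K_*(\CA_S)=0$ if $g_S=1$.

\begin{prop}\label{prop:torsion}
The $K$-theory of $\CA_S$ has the following properties.
\begin{enumerate}[(a)]
\item Every element of $K_*(\CA_S)$ is annihilated by a power of $g_S$. If $2\leq|S|<\infty$, then $K_*(\CA_S)$ is finite and annihilated by $g_S^{2^{|S|-2}}$.
\item If $|S|=1$, then $(K_0(\CA_S),[1],K_1(\CA_S))\cong(\Z/g_S\Z,1,0)$.
\item If $|S|=2$, then $(K_0(\CA_S),[1],K_1(\CA_S))\cong(\Z/g_S\Z,1,\Z/g_S\Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_F$ be as in the proof of Proposition~\ref{prop:comparison}. For $p\in S\setminus F$, Lemma~\ref{lem:pimsner} gives exact sequences
\begin{equation}\label{eq:step}
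0\to\operatorname{coker}\bigl(d_p|_{K_i(A_F)}\bigr)\to K_i(A_{F\cup\{p\}})\to\ker\bigl(d_p|_{K_{1-i}(A_F)}\bigr)\to0,
\end{equation}
where $d_p=\id-\varphi_*$. As $\varphi\colon A_F\to M_p(A_F)$ is unital, $d_p[1]=(1-p)[1]$.

For $A_\emptyset=\C$, this shows that $K_1(A_{\{p\}})=0$ and that $K_0(A_{\{p\}})\cong\Z/(p-1)\Z$ is generated by $[1]$. This is (b). If $q\neq p$, then $d_q$ acts on this cyclic group as multiplication by $1-q$. Its kernel and cokernel are cyclic of order $\gcd(p-1,q-1)$, and the cokernel is generated by $[1]$. By \eqref{eq:step}, they are $K_1(A_{\{p,q\}})$ and $K_0(A_{\{p,q\}})$, respectively. This is (c).

If $K_*(A_F)$ is finite and annihilated by $n$, then \eqref{eq:step} shows that $K_*(A_{F\cup\{p\}})$ is finite and annihilated by $n^2$. Let $F$ be finite with $|F|\geq2$ and let $p\in F$. Building up $F$ from a pair that contains $p$, we see that $K_*(A_F)$ is finite and annihilated by $(p-1)^{2^{|F|-2}}$. The greatest common divisor of these numbers over $p\in F$ is $g_F^{2^{|F|-2}}$. Together with (b), this proves (a) for finite $S$. For infinite $S$, we have $g_F=g_S$ for all sufficiently large finite $F$, and (a) follows by continuity of $K$-theory.
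\end{proof}

\begin{rem}
Coprimality was used only to verify Definition~\ref{def:Q}~(i) for the operators $S_p$, and that relation was used only to see that the $s_p$ commute. H.~Li \cite{Li} defines $\QQ_S$ for an arbitrary non-empty set $S$ of integers greater than $1$ by replacing (i) with $s_ps_q=s_qs_p$. Theorem~\ref{thm:main} holds for these algebras with the same proof.
\end{rem}

\begin{rem}
The multiplicative boundary quotient for $S$ is generated by a proper isometry $v$ and a canonical copy of $\CA_S$, see \cite{BOS}*{Section~1 and Subsection~2.2}. It carries a $G$-action that fixes $v$ and extends the one on $\CA_S$, and the relations \eqref{eq:odometer} hold in it. So $C^*(v)$ is a coefficient algebra, and the embedding of $\CA_S$ is a $K$-isomorphism by Proposition~\ref{prop:comparison}. This was suggested in \cite{BOS} and is recorded for $|S|\leq2$ in \cite{Sta}*{Section~5}.
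\end{rem}

\end{document}
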